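\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Optimal weighted geometric inequalities for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the inequality of Gir\~ao and Rodrigues between weighted area, area and volume to all bounded sets of finite perimeter and all nondecreasing weights, with the least enclosing area in place of the area. In dimension $n\geq3$ we show that it is optimal for every prescribed area and volume, already among star-shaped and strictly mean convex hypersurfaces. This determines the infimum of the polar moment of inertia in that class. For convex hypersurfaces we prove a strictly stronger inequality, which in the plane is an equality for every regular polygon centered at the origin. Versions of the first inequality are given for the sphere and for warped products.
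\end{abstract}

\maketitle

\section{Introduction}

Consider a closed hypersurface $\Sigma$ bounding a region $\Omega\subset\mathbb{R}^n$, $n\geq2$. Write $r$ for the distance to the origin $O$, $|\Sigma|$ for the area of $\Sigma$ and $\omega$ for the area of $\mathbb{S}^{n-1}$. We call $\Sigma$ \emph{star-shaped} if it is a smooth radial graph over a sphere centered at some point, and \emph{strictly mean convex} if its mean curvature $H$ is positive. Under these two hypotheses, Gir\~ao and Rodrigues \cite{GR} used the inverse mean curvature flow to prove
\begin{equation}\label{GR}
\int_\Sigma r\,d\Sigma\geq\frac{n-1}{n}\,\omega\left(\frac{|\Sigma|}{\omega}\right)^{\frac{n}{n-1}}+\Vol(\Omega).
\end{equation}
Kwong and Wei \cite{KW} extended \eqref{GR} to the weights $r^k$, $k\geq1$. More recently, Gao, Wei and Zhou \cite[Proposition 3.1]{GWZ} used the weak flow to prove the inequality with power weights for smooth outward minimizing domains, $n\geq3$.

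Two questions arise. What remains of \eqref{GR} when no hypothesis is made on $\Sigma$? And is its right hand side the best possible function of the area and the volume?

We begin with the first question. Inequality \eqref{GR} fails for any hypersurface of sufficiently large area inside the unit ball. Examples are a rapidly oscillating radial graph, which is star-shaped, and a union of many small spheres, which is strictly mean convex. So the area has to be replaced by another quantity. Let $\Omega$ be a bounded set of positive volume and finite perimeter $P(\Omega)=|\Sigma|$, where $\Sigma$ now denotes the reduced boundary. Its \emph{least enclosing area} is
\[
P^*(\Omega)=\inf\{P(E): E\supset\Omega,\ E\text{ bounded}\}.
\]
The same quantity appears in the extended Minkowski inequality of \cite{AFM}. The set $\Omega$ is \emph{outward minimizing} if $P^*(\Omega)=|\Sigma|$. This is the case when $\Sigma$ is star-shaped and mean convex (Lemma \ref{star}). By a \emph{weight} we mean a continuous, nonnegative, nondecreasing function which is $C^1$ in the interior of its interval of definition.

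\begin{theorem}\label{main}
Let $\Omega\subset\mathbb{R}^n$ be a bounded set of positive volume and finite perimeter, and define $R$ by $\omega R^{n-1}=P^*(\Omega)$. For every weight $f$ on $[0,\infty)$,
\begin{equation}\label{mainineq}
\int_\Sigma f(r)\,d\Sigma\geq(n-1)\,\omega\int_0^Rf(t)\,t^{n-2}\,dt+\int_\Omega f'(r)\,d\Omega.
\end{equation}
If $f'>0$, equality holds exactly when $\Omega$ is, up to a null set, a ball centered at the origin.
\end{theorem}

For $f(t)=t$ this is \eqref{GR} with $P^*(\Omega)$ in place of $|\Sigma|$. The proof uses no flow. We only compare $\Omega$ with its unions with balls, as in the classical area estimates for outward minimizing sets (cf.\ \cite{HI}).

For $n\geq3$ the answer to the second question is yes, for every value of the isoperimetric ratio.

\begin{theorem}\label{optimal}
Let $n\geq3$ and $0<\rho<R$. There are strictly mean convex hypersurfaces $\Sigma_i$, star-shaped with respect to $O$, each of area $\omega R^{n-1}$ and enclosing volume $\omega\rho^n/n$, such that for every weight $f$ the difference between the two sides of \eqref{mainineq} tends to zero as $i\to\infty$, and
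\begin{equation}\label{limit}
\int_{\Sigma_i}f(r)\,d\Sigma\longrightarrow\omega\rho^{n-1}f(\rho)+(n-1)\,\omega\int_\rho^Rf(t)\,t^{n-2}\,dt.
\end{equation}
\end{theorem}

In particular, although only spheres give equality in \eqref{GR}, a small deficit does not force the isoperimetric ratio to be close to that of a sphere.

The integral of $r^2$ over $\Sigma$ is the \emph{polar moment of inertia}. The problem of minimizing the scale-invariant quantity
\[
\mathcal{I}(\Sigma)=\frac1\omega\left(\frac{|\Sigma|}{\omega}\right)^{-\frac{n+1}{n-1}}\int_\Sigma r^2\,d\Sigma,
\]
which equals $1$ on centered spheres, is discussed in \cite{GR}. For star-shaped and strictly mean convex hypersurfaces, $\mathcal{I}\geq(\frac{n-1}{n})^2$ by \cite{GR}, and $\mathcal{I}\geq\frac{n-1}{n+1}$ by \cite{KW}. We can now solve the problem in this class.

\begin{corollary}\label{moments}
Let $n\geq3$, $k\geq1$ and $0<\rho<R$. Among star-shaped and strictly mean convex hypersurfaces of area $\omega R^{n-1}$ enclosing volume $\omega\rho^n/n$,
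\[
\inf\int_\Sigma r^k\,d\Sigma=\frac{\omega}{n-1+k}\left((n-1)R^{n-1+k}+k\rho^{n-1+k}\right).
\]
Among all star-shaped and strictly mean convex hypersurfaces, $\inf\mathcal{I}=\frac{n-1}{n+1}$. None of these infima is attained.
\end{corollary}

For convex hypersurfaces the answer to the second question is no. Note that for $n=2$ the hypotheses of \eqref{GR} imply convexity. For $0<p\leq s$ consider the flat disc
\[
D(s,p)=\{x\in\mathbb{R}^n: x_n=p,\ |x|\leq s\}.
\]
Let $\Theta(s,p)$ be the solid angle that it subtends at $O$, divided by its area. As $s$ grows from $p$ to $\infty$, $\Theta(s,p)$ decreases strictly from $p^{1-n}$ to $0$; see \eqref{theta}. By the isoperimetric inequality, each convex body therefore determines unique numbers $0<p_0\leq s_0$ with
\begin{equation}\label{disc}
p_0=\frac{n\Vol(\Omega)}{|\Sigma|},\qquad\Theta(s_0,p_0)=\frac{\omega}{|\Sigma|}.
\end{equation}

\begin{theorem}\label{convex}
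Let $\Sigma$ bound a convex body in $\mathbb{R}^n$ and let $D=D(s_0,p_0)$. For every convex nondecreasing function $f$ on $[0,\infty)$,
\begin{equation}\label{convexineq}
\frac1{|\Sigma|}\int_\Sigma f(r)\,d\Sigma\geq\frac1{|D|}\int_Df(r)\,dD,
\end{equation}
where the right hand side means $f(p_0)$ if $s_0=p_0$. For $f(t)=t$, this is strictly stronger than \eqref{GR} unless $\Sigma$ is a round sphere.
\end{theorem}

Equality holds in \eqref{convexineq} for centered spheres, and in the limit for convex bodies collapsing to a centered flat disc. For $n=2$ it also holds for every centered regular polygon, since $D$ is then congruent to a side. Comparing the faces of a polyhedron with discs is an old idea (see \cite{FT}). Here the comparison is carried out along the gradient lines of $r$.

\begin{corollary}\label{lowdim}
\textup{(i)} If a convex curve of length $L$ encloses area $A>0$, and $\alpha\in[0,\pi/2)$ is given by $\tan\alpha/\alpha=L^2/(4\pi A)$, then
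\[
\int_\Sigma r\,d\Sigma\geq A\bigl(\sec\alpha+\cot\alpha\,\log(\sec\alpha+\tan\alpha)\bigr),
\]
the expressions at $\alpha=0$ being understood as limits. Equality holds for the circle and for all regular polygons centered at $O$.

\textup{(ii)} Every closed convex surface in $\mathbb{R}^3$ satisfies $\mathcal{I}\geq2\sqrt2-2=0.828\ldots$
\end{corollary}

Inequalities between the length, the area and the polar moment of inertia of convex curves go back to Sachs \cite{Sachs}, who found that the equilateral triangle minimizes $\mathcal{I}$; see also \cite{Hall}, and \cite{CGR} for other weights. In $\mathbb{R}^3$, Freitas, Laugesen and Liddell \cite{FLL} proved that a convex minimizer exists, and their best example is a truncated tetrahedron. The bound in (ii) should be compared with the bound $1/2$ of \cite{KW} and with the value $\pi/(2\sqrt3)=0.906\ldots$ of the regular tetrahedron. We do not identify the minimizer, and we do not claim that \eqref{convexineq} is optimal outside the cases listed above.

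Next, let the ambient space be $\mathbb{S}^n$. The analog of \eqref{GR} was proved in \cite{GR} for smooth strictly convex hypersurfaces, with $O$ at the center of the hemisphere to which the flow converges. We show that any origin will do.

\begin{theorem}\label{sphere}
Let $\Sigma$ bound a convex body $\Omega$ contained in some open hemisphere of $\mathbb{S}^n$, and let $r$ be the distance to an arbitrary point $O\in\mathbb{S}^n$. Then
\[
\int_\Sigma\sin r\,d\Sigma\geq\frac{n-1}{n}\,\omega\left(\frac{|\Sigma|}{\omega}\right)^{\frac{n}{n-1}}+\left|\int_\Omega\cos r\,d\Omega\right|.
\]
Equality holds exactly when $\Sigma$ is a level set of $r$.
\end{theorem}

Finally, let $N$ be a closed connected Riemannian manifold of dimension $n-1$ and volume $\vartheta$. Consider $M=[a,b)\times N$ with the metric
\[
dr^2+\lambda(r)^2g_N,\qquad\lambda>0\text{ and }\lambda'>0\text{ on }(a,b).
\]
If $\lambda(a)=0$, we assume that $\{a\}\times N$ collapses to a smooth point. Put $B_t=\{r<t\}$ and $S_t=\{r=t\}$. A set is \emph{bounded} if it lies in some $B_t$ with $t<b$. Perimeters and reduced boundaries are taken in $\{r>a\}$, and $P^*$ is defined as before.

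\begin{theorem}\label{warped}
Let $\Omega\subset M$ be a bounded set of positive volume and finite perimeter. If $\lambda(a)>0$, assume that $\Omega\supset B_t$ for some $t>a$. Define $R\in[a,b)$ by $|S_R|=P^*(\Omega)$. For every weight $f$ on $[a,b)$,
\begin{equation}\label{warpedineq}
\int_\Sigma f(r)\,d\Sigma-\int_\Omega f'(r)\,d\Omega\geq f(R)|S_R|-\int_{B_R}f'(r)\,d\Omega.
\end{equation}
If $f'>0$, equality holds exactly when $\Omega=B_R$ up to a null set.
\end{theorem}

For $f=\lambda^k$, $k>0$, the right hand side of \eqref{warpedineq} is
\[
\frac{n-1}{n-1+k}\,\vartheta\left(\frac{P^*(\Omega)}{\vartheta}\right)^{\frac{n-1+k}{n-1}}+\frac{k}{n-1+k}\,\lambda(a)^k|S_a|.
\]
When $\lambda''\geq0$, mean convex graphs over $N$ are outward minimizing (Lemma \ref{star}). We thus recover the inequalities of \cite{GR,KW} for such warped products, without the curvature conditions on $N$ and the asymptotic conditions on $\lambda$ required in \cite{KW}.

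\section{An identity for the weighted area on warped product manifolds}

Let $M$ and $\Omega$ be as in Theorem \ref{warped}, and let $\nu$ be the outer unit normal of $\Sigma$. We use two standard facts. First, let $w$ be a smooth function on $\{r>a\}$ without critical points which equals $r$ outside a compact set. The formula for the perimeter of a union \cite[Theorem 16.3]{Maggi} gives, for almost every $t$,
\begin{equation}\label{union}
P(\Omega\cup\{w<t\})=|\Sigma\cap\{w>t\}|+|\{w=t\}\setminus\Omega|.
\end{equation}
Second, $\dv\partial_r=(n-1)\lambda'/\lambda$. So, by the divergence theorem, every bounded $E\supset B_t$, $t>a$, satisfies
\begin{equation}\label{calib}
P(E)-|S_t|\geq(n-1)\int_{E\setminus B_t}\frac{\lambda'}{\lambda}\,d\Omega\geq0.
\end{equation}
In particular $P^*(B_t)=|S_t|$, and the number $R$ in Theorem \ref{warped} is well defined.

\begin{proposition}\label{identity}
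For every weight $f$,
\[
\int_\Sigma f(r)\,d\Sigma-\int_\Omega f'(r)\,d\Omega=f(a)|\Sigma|+\int_a^bf'(t)\bigl(P(\Omega\cup B_t)-|S_t|\bigr)\,dt.
\]
\end{proposition}

\begin{proof}
By Fubini's theorem and the co-area formula, the left hand side equals
\[
f(a)|\Sigma|+\int_a^bf'(t)\bigl(|\Sigma\cap\{r>t\}|-|S_t\cap\Omega|\bigr)\,dt.
\]
Now apply \eqref{union} with $w=r$.
\end{proof}

The next lemma is well known. We include the proof because we need the formula for $H$.

\begin{lemma}\label{star}
If $\lambda''\geq0$ and $\Sigma$ is a smooth graph over $N$ with $H\geq0$, then the region $\Omega$ below it is outward minimizing.
\end{lemma}

\begin{proof}
Let $y$ be a primitive of $1/\lambda$, so that the metric is $\lambda^2(dy^2+g_N)$. Write $\Sigma=\{y=u\}$ with $u\in C^\infty(N)$, and put $W=\sqrt{1+|\nabla u|^2}$. The unit vector field $X=(\partial_y-\nabla u)/(\lambda W)$ equals $\nu$ on $\Sigma$, and
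\begin{equation}\label{H}
\lambda\dv X=\frac{(n-1)\lambda'}{W}-\dv_N\frac{\nabla u}{W}.
\end{equation}
On $\Sigma$ this is $\lambda H$. The right hand side is nondecreasing in $r$, so $\dv X\geq0$ outside $\Omega$. Hence $P(E)-|\Sigma|\geq\int_{E\setminus\Omega}\dv X\geq0$ for every bounded $E\supset\Omega$.
\end{proof}

In $\mathbb{R}^n$ and $\mathbb{H}^n$ the lemma may be applied with any point as the pole. It also covers the adS-Reissner-Nordstr\"om manifolds of mass $\mathfrak{m}\geq0$ and charge $\mathfrak{q}$ considered in \cite{GR}. There
\[
\lambda^{2n-3}\lambda''=\kappa^2\lambda^{2n-2}+(n-2)(\mathfrak{m}\lambda^{n-2}-\mathfrak{q}^2)
\]
is nondecreasing, and it is nonnegative on the horizon because $\lambda'$ vanishes there.

\section{Proof of the inequalities}

\subsection{Euclidean space and warped products as ambient spaces}

\begin{proof}[Proof of Theorem \ref{warped}]
We have $|\Sigma|\geq P^*(\Omega)=|S_R|$. For $t<R$ we use $P(\Omega\cup B_t)\geq|S_R|$, and for $t>R$ we use \eqref{calib}. By Proposition \ref{identity}, the left hand side of \eqref{warpedineq} is at least
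\[
f(a)|S_R|+\int_a^Rf'(t)\bigl(|S_R|-|S_t|\bigr)\,dt,
\]
which is the right hand side. Equality clearly holds for $\Omega=B_R$.

Suppose that equality holds and $f'>0$. Then $P(\Omega\cup B_t)=|S_t|$ for almost every $t>R$, so $\Omega\subset B_R$ up to a null set, by \eqref{calib}. Moreover, $P(\Omega\cup B_t)=P^*(\Omega)$ for almost every $t<R$. Take $\phi\in C_c^\infty(\{a<r<R\})$ and $w=r+\varepsilon\phi$ with $|\varepsilon|$ small. Integrating \eqref{union} over $t\in(a,R)$ gives
\[
\int_\Sigma(w-a)\,d\Sigma+\int_{B_R\setminus\Omega}|\nabla w|\,d\Omega\geq(R-a)P^*(\Omega),
\]
with equality at $\varepsilon=0$. So the derivative at $\varepsilon=0$ vanishes:
\[
\int_\Sigma\phi\,d\Sigma+\int_{B_R\setminus\Omega}\partial_r\phi\,d\Omega=0.
\]
By the divergence theorem, this reads
\[
\int_\Sigma\phi\,\bigl(1-\langle\partial_r,\nu\rangle\bigr)\,d\Sigma=(n-1)\int_{B_R\setminus\Omega}\phi\,\frac{\lambda'}{\lambda}\,d\Omega.
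\]
As $\phi$ is arbitrary, this is an equality of measures on $\{a<r<R\}$. The first is concentrated on a set of zero volume and the second is absolutely continuous. Both must vanish, and so $\Vol(B_R\setminus\Omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=\mathbb{S}^{n-1}$ and $\lambda(r)=r$ in Theorem \ref{warped}, and integrate by parts on the right hand side of \eqref{warpedineq}.
\end{proof}

\subsection{Convex hypersurfaces in Euclidean space}

From now on we write $m=n-1$. The mean value of $f(r)$ over $D(s,p)$ is
\[
F(s,p)=m\int_0^1f\left(\sqrt{\tau^2s^2+(1-\tau^2)p^2}\right)\tau^{m-1}\,d\tau.
\]
The mean value of $p/r^n$ over $D(s,p)$ is $\Theta(s,p)$. With $p=s\cos\alpha$,
\begin{equation}\label{theta}
\Theta(s,p)=\frac{m}{(s\sin\alpha)^m}\int_0^\alpha\sin^{m-1}\beta\,d\beta=m\int_0^\infty\frac{dt}{(s\cosh t+p\sinh t)^m}.
\end{equation}
The second equality follows from the substitution $\sin\beta=\sin\alpha/(\cosh t+\cos\alpha\sinh t)$, for which $dt=-d\beta/\sin\beta$. These integral formulas define $F$ and $\Theta$ on all of $(0,\infty)^2$. They show that both are \emph{convex functions of $(s,p)$} when $f$ is convex and nondecreasing.

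\begin{proof}[Proof of Theorem \ref{convex}]
By approximation we may take $f$ smooth. If $O\notin\Omega$, moving $O$ to the nearest point of $\Omega$ decreases $r$ on $\Sigma$ and does not change $s_0,p_0$. So we may assume $O\in\Omega$. The volume is continuous, and the area measure on $\Sigma$ is weakly continuous, under Hausdorff convergence of convex bodies \cite{Schneider}. We may therefore assume that $\Sigma$ is smooth and that $O$ is interior to $\Omega$.

Since $F_s\geq0$ and $\Theta_s<0$, there are constants $c_0,c_1\in\mathbb{R}$ and $c_2\geq0$ for which
\[
\psi(s,p)=F(s,p)+c_2\Theta(s,p)-c_1p-c_0
\]
vanishes at $(s_0,p_0)$ together with its gradient. As $\psi$ is convex, $\psi\geq0$. Put
\[
G(s,p)=f(s)+(c_2s^{-n}-c_1)\,p-c_0.
\]
Then $\psi(s,p)$ is the mean value of $G(r,p)$ over $D(s,p)$. Differentiating this relation in $s$ gives
\begin{equation}\label{ode}
\psi(s,p)+\frac{s^2-p^2}{ms}\,\psi_s(s,p)=G(s,p),\qquad0<p\leq s.
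\end{equation}
In particular $G(s,s)=\psi(s,s)\geq0$.

On $\Sigma$, let $p=\langle x,\nu\rangle\in(0,r]$ be the support function. The divergence theorem gives $\int_\Sigma p\,d\Sigma=n\Vol(\Omega)$ and $\int_\Sigma p\,r^{-n}d\Sigma=\omega$. By \eqref{disc} and $\psi(s_0,p_0)=0$,
\[
\int_\Sigma G(r,p)\,d\Sigma=\int_\Sigma f(r)\,d\Sigma-|\Sigma|\,F(s_0,p_0).
\]
We must show that this is nonnegative. Let $Z$ be the tangential part of the position vector. By convexity of $\Sigma$,
\[
Z(r)=\frac{r^2-p^2}{r}\geq0,\qquad Z(p)=\mathrm{II}(Z,Z)\geq0,\qquad\dv_\Sigma Z=m-pH\leq m.
\]
Define a nonnegative Lipschitz function on $\Sigma$ by
\[
\varphi(x)=\min\{\psi(r(x),y):\textstyle\min_\Sigma p\leq y\leq p(x)\}.
\]
We claim that
\begin{equation}\label{claim}
\dv_\Sigma(\varphi Z)\leq m\,G(r,p)\quad\text{almost everywhere on }U=\{c_2r^{-n}>c_1\}.
\end{equation}

Let $x\in U$ be a point where $\varphi$ is differentiable, and let $y$ realize the minimum at $x$. Along the forward integral curve of $Z$ through $x$ the function $p$ does not decrease, so $\varphi\leq\psi(r,y)$ there, with equality at $x$. Hence $Z(\varphi)\leq\psi_s(r,y)Z(r)$ at $x$, and
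\[
\frac1m\dv_\Sigma(\varphi Z)\leq\ell(p),\qquad\text{where }\ \ell(\sigma)=\psi(r,y)+\frac{r^2-\sigma^2}{mr}\,\psi_s(r,y).
\]
By \eqref{ode}, $\ell(y)=G(r,y)$, which settles the case $y=p$. Suppose $y<p$. Since $x\in U$, the function $G(r,\cdot)$ is affine and increasing. If $\psi_s(r,y)\geq0$, then
\[
\ell(p)\leq\ell(y)=G(r,y)\leq G(r,p).
\]
If $\psi_s(r,y)<0$, then $\ell$ is convex. Also, $\psi(r,y)\leq\psi(r,p)$ and the convexity of $\psi(r,\cdot)$ imply
\[
\ell(r)=\psi(r,y)\leq\psi(r,r)=G(r,r).
\]
Thus $\ell\leq G(r,\cdot)$ at both ends of $[y,r]$, and therefore at $p$. This proves \eqref{claim}.

The functions $\eta_i=\min\{1,i(c_2r^{-n}-c_1)_+\}$ are nonincreasing in $r$, so $Z(\eta_i)\leq0$. By \eqref{claim},
\[
0=\int_\Sigma\dv_\Sigma(\eta_i\varphi Z)\,d\Sigma\leq m\int_\Sigma\eta_i\,G(r,p)\,d\Sigma.
\]
Letting $i\to\infty$ gives $\int_UG(r,p)\,d\Sigma\geq0$. Outside $U$ we have $G(r,p)\geq G(r,r)\geq0$. This proves \eqref{convexineq}.

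Finally, let $f(t)=t$ and $\omega R^m=|\Sigma|$. If $\Sigma$ is not a round sphere, then $s_0>p_0$. Strict convexity of $F$ in $s$ gives
\[
F(s_0,p_0)>p_0+\frac{m}{m+2}(s_0-p_0).
\]
Jensen's inequality for the probability measure $me^{-mt}dt$ gives
\[
R^{-m}=m\int_0^\infty\frac{e^{-mt}\,dt}{\bigl(p_0+(s_0-p_0)e^{-t}\cosh t\bigr)^m}\geq\left(p_0+\frac{m+1}{m+2}(s_0-p_0)\right)^{-m}.
\]
Hence $F(s_0,p_0)>\frac{n-1}{n}R+\frac1np_0$. The last expression is the right hand side of \eqref{GR} divided by $|\Sigma|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lowdim}]
For $n=2$ we have $p_0=2A/L$ and $\Theta(p\sec\alpha,p)=\alpha/(p\tan\alpha)$. So \eqref{disc} gives $s_0=p_0\sec\alpha$ with $\alpha$ as in the statement. Part (i) follows by computing the mean of $r$ over the segment $D$. For a centered regular polygon, each side is a rotated copy of $D$, so equality holds.

For $n=3$ and $f(t)=t^2$ we have $\Theta=2/(s(s+p))$ and $F=(s^2+p^2)/2$. With $c=p_0/s_0$,
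\[
\mathcal{I}(\Sigma)\geq F(s_0,p_0)\,\Theta(s_0,p_0)=\frac{1+c^2}{1+c}=2\sqrt2-2+\frac{(c+1-\sqrt2)^2}{1+c}.\qedhere
\]
\end{proof}

\subsection{The sphere as ambient space}

We use Crofton's formula \cite{Santalo}: the area of a Borel subset of a Lipschitz hypersurface of $\mathbb{S}^n$ is $\omega/2$ times the mean number of its intersections with a uniformly random great circle. It shows that the boundary area is strictly increasing under inclusion of convex bodies, and that $|\Sigma|=\omega\sin^mR$ for some $R\in(0,\pi/2)$.

\begin{proof}[Proof of Theorem \ref{sphere}]
Replacing $O$ by its antipode if necessary, we assume $\int_\Omega\cos r\,d\Omega\geq0$. For $0<t<\pi/2$ put $A_t=\{t<r<\pi-t\}$ and
\[
g(t)=|\Sigma\cap A_t|-|S_t\cap\Omega|+|S_{\pi-t}\cap\Omega|.
\]
As in Proposition \ref{identity},
\begin{equation}\label{sphereid}
\int_\Sigma\sin r\,d\Sigma-\int_\Omega\cos r\,d\Omega=\int_0^{\pi/2}g(t)\cos t\,dt.
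\end{equation}
The field $(\sin t/\sin r)^m\partial_r$ is divergence free and has norm less than $1$ in $A_t$. Applying the divergence theorem on $\Omega\cap A_t$, we find for almost every $t$ that $g(t)\geq0$, with strict inequality if $\Sigma$ meets $A_t$.

We claim that also $g(t)\geq|\Sigma|-|S_t|$ for almost every $t$. With $B=B_t$, this means
\[
|\Sigma\cap B|+|\partial B\cap\Omega|+|\Sigma\cap(-B)|-|\partial(-B)\cap\Omega|\leq|\partial B|.
\]
For almost every $t$, almost every great circle meets $\Omega$ and $B$ in arcs $I$ and $J$, possibly empty and shorter than $\pi$, such that the endpoints of $I$, $J$ and $-J$ are distinct. By Crofton's formula it is enough to check that
\[
\#(\partial I\cap J)+\#(\partial J\cap I)+\#(\partial I\cap(-J))-\#(\partial(-J)\cap I)\leq\#\partial J.
\]
This is clear if $I\cap J=\emptyset$. Otherwise the first two terms count the two endpoints of $I\cap J$. In that case $I\not\subset-J$, so at most one endpoint of $I$ lies in $-J$. If one does, then $I$ contains an endpoint of $-J$. The claim follows.

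The right hand side of \eqref{sphereid} is therefore at least
\[
\omega\int_0^R(\sin^mR-\sin^mt)\cos t\,dt=\frac{n-1}{n}\,\omega\sin^nR,
\]
as required.

If equality holds, then $g(t)=0$ for almost every $t>R$, so $\Sigma$ misses $A_R$. The band $A_R$ is connected and contains antipodal points, so it is disjoint from $\Omega$. Thus $\Omega$ lies in one of the two closed caps of radius $R$ that form its complement. Having the same boundary area, $\Omega$ is that cap. The converse is a direct computation.
\end{proof}

\section{Hypersurfaces with nearly minimal polar moment of inertia}

In this section $m=n-1\geq2$. We prove Theorem \ref{optimal} by attaching many thin conical spikes to a sphere. Spikes have been used for other purposes, for instance in \cite{MP}. Here we need them to be as wide as mean convexity allows.

Let $u\in C^\infty(\mathbb{S}^m)$ and $W=\sqrt{1+|\nabla u|^2}$. The hypersurface $\{e^{u(\xi)}\xi\}$ has area element $e^{mu}W\,d\xi$. By \eqref{H}, it is strictly mean convex exactly when
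\begin{equation}\label{mc}
\dv\frac{\nabla u}{W}<\frac mW.
\end{equation}

\begin{lemma}\label{spike}
Let $0<\varepsilon<1/2$ and let $\Delta\subset\mathbb{S}^m$ be a geodesic ball whose radius $\delta$ is small in terms of $\varepsilon$ and $m$. For each $h>0$ there is a function $u\in C_c^\infty(\Delta)$ with $0\leq u\leq h$, depending continuously on $h$ in the $C^1$ norm, such that:
\begin{itemize}
\item[(i)] inequality \eqref{mc} holds;
\item[(ii)] $u\leq\varepsilon$ and $|\nabla u|\leq\varepsilon$ outside a set of measure at most $\varepsilon|\Delta|$;
\item[(iii)] for every continuous $\phi\geq0$ on $[0,h]$,
\[
(1-\varepsilon)^{m+2}\left(\int_0^h\phi-\varepsilon\max\phi\right)\leq\frac1{m|\Delta|}\int_\Delta\phi(u)\left(W-\frac1W\right)d\xi\leq\int_0^h\phi.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be the distance to the center of $\Delta$, and put $j(t)=\sin^{m-1}t$ and $v=\int_0^\delta j$. Fix $c>0$ with $c^m<\varepsilon$, and a function $\chi\in C_c^\infty((c,1))$ with
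\[
0\leq\chi\leq1-\varepsilon,\qquad m\int_0^1\chi(\tau)\tau^{m-1}d\tau>(1-\varepsilon)^2.
\]
Define
\[
\Phi(t)=m\int_t^\delta\chi(\tau/\delta)\,j(\tau)\,d\tau.
\]
This is a nonincreasing function, equal to a constant $\Phi_0=O(\delta^m)$ on $[0,c\delta]$. For small $\delta$, the set $\{t<c\delta\}$ has measure at most $\varepsilon|\Delta|$, and
\[
(1-\varepsilon)^2mv\leq\Phi_0\leq mv,\qquad\Phi_0\leq\frac\varepsilon2\,j(c\delta),\qquad\delta\leq\varepsilon^{3/2}.
\]
Since $m\geq2$ we have $j(0)=0$, so there is $t_0\in(0,c\delta)$ with $j(t_0)=\Phi_0$. Let $\zeta$ be a smooth nondecreasing function equal to $0$ for $t\leq(1-\varepsilon)t_0$ and to $1$ for $t\geq t_0$. Then $\zeta\Phi/j$ belongs to $C_c^\infty((0,\delta))$, and its maximum $K$ is at least $1$. For $0<\kappa<1/K$ set
\[
z=\kappa\,\frac{\zeta\Phi}{j},\qquad u(t)=\int_t^\delta\frac{z}{\sqrt{1-z^2}}\,d\tau.
\]
The function $u$ is constant near $t=0$ and zero near $t=\delta$, so it is smooth on $\Delta$. Its maximum $u(0)$ is continuous and strictly increasing in $\kappa$, and tends to $0$ as $\kappa\to0$. It tends to $\infty$ as $\kappa\to1/K$, because for $\kappa=1/K$ the function $1-z^2$ vanishes to at least second order at an interior point. We choose the unique $\kappa$ with $u(0)=h$; it depends continuously on $h$. Note that
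\[
\frac1W=\sqrt{1-z^2},\qquad-\frac{u'}{W}=z,\qquad W-\frac1W=z|u'|.
\]

For $t\geq c\delta$ we have $z\leq\varepsilon/2$. Hence $|u'|\leq\varepsilon$, $u\leq\varepsilon$ and $1/W>1-\varepsilon$ there. This gives (ii). It also gives (i), since $\chi(t/\delta)=0$ for $t<c\delta$ and
\[
\dv\frac{\nabla u}{W}=-\frac{\kappa(\zeta\Phi)'}{j}\leq m\chi(t/\delta)<\frac mW.
\]

The middle term in (iii) equals
\[
\frac1{mv}\int_0^\delta\phi(u)\,jz\,|u'|\,dt.
\]
The upper bound follows from $jz\leq\Phi_0\leq mv$. Where $z\geq1-\varepsilon$ we have $t\geq(1-\varepsilon)t_0$, so concavity of the sine gives
\[
jz\geq(1-\varepsilon)^m\Phi_0\geq(1-\varepsilon)^{m+2}mv.
\]
Where $z<1-\varepsilon$ we have $|u'|\leq\varepsilon^{-1/2}$, so this set contributes at most $\varepsilon$ to $\int|u'|\,dt$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
By scaling, assume $\rho=1$, and write $R=e^{h_0}$. Given $\varepsilon$, Vitali's covering theorem provides finitely many disjoint balls, small enough for Lemma \ref{spike}, which cover all of $\mathbb{S}^m$ except for a set of measure at most $\varepsilon$. Define $u$ by the lemma on each ball, and set $u=0$ elsewhere. The radial graph $\Sigma_{\varepsilon,h}$ of $e^u$ is star-shaped with respect to $O$ and strictly mean convex. The region $\Omega_{\varepsilon,h}$ that it encloses lies between $B_1$ and $B_{e^h}$.

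Fix $h_1>0$ and let $(\varepsilon,h)\to(0,h_1)$. By (ii), $u\to0$ and $1/W\to1$ in measure, and both are uniformly bounded. Hence $\Vol(\Omega_{\varepsilon,h}\setminus B_1)\to0$. Write $W=1/W+(W-1/W)$ and use (iii) with $\phi(y)=f(e^y)e^{my}$. For every weight $f$ we obtain
\begin{equation}\label{conv}
\int_{\Sigma_{\varepsilon,h}}f(r)\,d\Sigma\longrightarrow\omega f(1)+m\omega\int_1^{e^{h_1}}f(t)\,t^{m-1}\,dt.
\end{equation}
In particular $|\Sigma_{\varepsilon,h}|\to\omega e^{mh_1}$.

The ratio $|\Sigma_{\varepsilon,h}|^{n/m}/\Vol(\Omega_{\varepsilon,h})$ is continuous in $h$. As $\varepsilon\to0$ it converges to $n\omega^{1/m}e^{nh}$, which is strictly increasing in $h$. By the intermediate value theorem, there are $\varepsilon_i\to0$ and $h_i\to h_0$ for which the ratio is exactly $n\omega^{1/m}R^n$. After dilations by factors tending to $1$, we get hypersurfaces $\Sigma_i$ with the prescribed area and volume, and \eqref{conv} gives \eqref{limit}.

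The enclosed regions $\Omega_i$ are outward minimizing by Lemma \ref{star}, so the number $R$ is the one in Theorem \ref{main}. They are uniformly bounded and converge in measure to $B_1$. Therefore
\[
\int_{\Omega_i}f'(r)\,d\Omega\longrightarrow\omega f(1)-m\omega\int_0^1f(t)\,t^{m-1}\,dt.
\]
Subtracting this from \eqref{limit} shows that the difference between the two sides of \eqref{mainineq} tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Since $r^{k-1}$ is nondecreasing and $\Vol(\Omega)=\Vol(B_\rho)$,
\[
k\int_\Omega r^{k-1}d\Omega\geq k\int_{B_\rho}r^{k-1}d\Omega=\frac{k\,\omega\rho^{n-1+k}}{n-1+k}.
\]
Lemma \ref{star} and Theorem \ref{main} now give the stated lower bound. It is strict, because $\Sigma$ is not a sphere when $\rho<R$. By \eqref{limit} it is the infimum. For $k=2$ we get $\mathcal{I}>\frac{n-1}{n+1}$, an inequality which also holds for spheres by Theorem \ref{main}. Letting $\rho\to0$ shows that this constant is optimal.
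\end{proof}

\end{document}
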